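\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\B}{\mathscr B}
\newcommand{\U}{\mathscr U}
\newcommand{\HH}{\mathscr H}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The Lairez--Vanhove conjecture]{Wro\'nskian factorizations and the\\ Lairez--Vanhove conjecture for sunset integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C10, 34M35, 81Q30 (Primary) 12H05, 14D07, 15A15 (Secondary)}

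\begin{abstract}
We determine the order of the Picard--Fuchs operator of the two-dimensional sunset integral, at every loop order and for every choice of positive masses. For $n$ distinct masses the order is $2^n-\binom{n+1}{\lfloor (n+1)/2\rfloor}$, as predicted by Lairez and Vanhove. The solutions are multi-scale Bessel moments. By factorizing their Wro\'nskian at each singular point, we count the apparent singularities for generic masses. We also show that the differential Galois group is always a full symplectic or orthogonal group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The sunset diagram has two vertices, joined by $n$ internal lines of masses $m_1,\dots,m_n>0$. Put $\sigma:=m_1+\dots+m_n$, and let $u$ be the square of the external momentum. In two space-time dimensions, and for $0<u<\sigma^2$, the diagram evaluates to \cite[\S8]{Vanhove}
\begin{equation}
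S(u):=2^{n-1}\int_0^\infty I_0(\sqrt u\,x)\prod_{i=1}^nK_0(m_ix)\,x\dd x=\int_{y_1,\dots,y_n>0}\Omega_u .
\end{equation}
Here $I_0,K_0$ are modified Bessel functions, and $\Omega_u$ is the rational form on $\PP^{n-1}$ given by
\begin{equation}
\Omega_u:=\frac{\sum_j(-1)^{j-1}y_j\bigwedge_{i\ne j}\mathrm dy_i}{\Phi_u},\qquad
\Phi_u:=y_1\cdots y_n\Big[\Big(\sum_i m_i^2y_i\Big)\Big(\sum_i\frac1{y_i}\Big)-u\Big].
\end{equation}
Write $D:=\mathrm d/\mathrm du$. The \emph{Picard--Fuchs operator} $L\in\C(u)[D]$ is the monic operator of least order for which $L\Omega_u$ is exact on the complement of the hypersurface $X_u:=\{\Phi_u=0\}$ \cite[\S3]{LV}. Lairez and Vanhove computed this operator through six loops ($n\le7$), and proposed the following formula for its order.

\begin{conjecture}[Lairez--Vanhove \cite{LV}]\label{conj}
For generic masses, the operator $L$ has order
\begin{equation}
o_n:=2^n-\binom{n+1}{\lfloor (n+1)/2\rfloor}.
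\end{equation}
\end{conjecture}

For equal masses, an operator of order $n-1$ is known for all $n$ \cite{Verrill,Vanhove}, and Maennel and Vanhove recently proved that it is irreducible \cite[Proposition 15.2]{MaV}. For unequal masses, the two-loop operator is due to M\"uller-Stach, Weinzierl and Zayadeh \cite{MSWZ}. The number $o_n$ also occurs in the analysis by B\"onisch, Fischbach, Klemm, Nega and Safari \cite{BFKNS} of the differential system in which all the masses vary; see \cite{Banana,MT} for recent work on multivariate systems of this kind. The rank of such a system does not decide the order in the single variable $u$, since the system may become reducible when the masses are frozen. To our knowledge, Conjecture \ref{conj} has remained open beyond the computed cases.

We prove the conjecture, and we remove the genericity assumption.

\begin{theorem}[Order and Galois group]\label{thm:order}
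Let $n\ge3$. Suppose that the positive masses $m_1,\dots,m_n$ take $r$ distinct values, with multiplicities $n_1,\dots,n_r$. Put
\begin{equation}\label{eq:Rb}
R:=\prod_{j=1}^r(n_j+1),\qquad b:=\text{the coefficient of $q^{\lfloor(n+1)/2\rfloor}$ in }(1+q)\prod_{j=1}^r(1+q+\dots+q^{n_j}).
\end{equation}
\begin{enumerate}
\item[(a)] The operator $L$ is irreducible, of order $R-b$. In particular, its order is $o_n$ whenever the masses are pairwise distinct.
\item[(b)] Its differential Galois group is $\mathrm{Sp}_{R-b}(\C)$ for odd $n$, and $\mathrm O_{R-b}(\C)$ for even $n$.
\end{enumerate}
\end{theorem}

Thus the order depends only on which masses are equal. It is not affected by relations such as $m_1=m_2+m_3$. For $n=4$, the multiplicities $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ give the orders $3,4,4,5,6$.

We call the numbers $(m_1\pm m_2\pm\dots\pm m_n)^2$ \emph{thresholds}. Besides $0$, $\infty$ and the thresholds, the operator $L$ has apparent singularities, located at the remaining zeros of its Wro\'nskian. Our second theorem counts them.

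\begin{theorem}[Wro\'nskian for generic masses]\label{thm:W}
Let $n\ge3$. For masses outside the zero set of a certain non-zero polynomial, the Wro\'nskian of $L$ is
\begin{equation}\label{eq:W}
\frac{P(u)}{u^{o_{n-1}(o_n-o_{n-1})}\prod_{\pm}\big[u-(m_1\pm m_2\pm\dots\pm m_n)^2\big]^{o_n-\frac{n-1}2}} .
\end{equation}
Here $P$ is a polynomial that vanishes neither at $0$ nor at a threshold. With $b_l:=\binom n{\lfloor l/2\rfloor}$, its degree is exactly
\begin{equation}\label{eq:dn}
d_n:=2^{n-1}\Big(o_n-\frac{n-1}2\Big)+o_{n-1}(o_n-o_{n-1})-\binom{o_n}2-\sum_{l=0}^{n-2}\binom{b_l+1}2 .
\end{equation}
\end{theorem}

For $n=3,\dots,7$ we have $o_n=2,6,12,29,58$ and $d_n=2,17,98,482,2188$. We do not prove that $P$ is square-free, so $d_n$ counts apparent singularities with multiplicity.

Our method comes from Zhou's proof of the Broadhurst--Mellit determinant formulae \cite{Zhou}. Zhou shows that Bessel moments with one variable scale solve the equal-mass equation, by keeping track of boundary terms. He then evaluates their Wro\'nskian by letting it split into smaller determinants at the singular points. With unequal masses we have no closed form for the equation. The splitting survives nevertheless, and a recursion on the number of lines shows that the factors are non-zero.

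Two further ideas are borrowed. We carry irreducibility through an integral transform, following the principle of Katz \cite{Katz} that is applied to equal masses in \cite{MaV}. Our count $R-b$ is modelled on the dimension of middle cohomology for symmetric powers of the Bessel equation \cite{FSY}.

The paper is arranged as follows. In \S\ref{sec:two} we illustrate the factorizations at two loops. In \S\ref{sec:ode} we construct an equation of order $R-b$ for multi-scale Bessel moments. In \S\ref{sec:LV} we show that it is irreducible and identify it with $L$, which proves Theorem \ref{thm:order}(a). We prove Theorem \ref{thm:W} in \S\ref{sec:fac}, and Theorem \ref{thm:order}(b) in \S\ref{sec:galois}.

\section{A preview at two loops}\label{sec:two}

Throughout, we write $W[g_1,\dots,g_d]:=\det(D^{i-1}g_j)_{1\le i,j\le d}$ and
\begin{equation}
\HH f(u):=\int_0^\infty K_0(\sqrt u\,x)f(x)\,x\dd x .
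\end{equation}
This section is only an illustration; its assertions are special cases of results proved later.

Let $n=3$. Put $f_1:=I_0(m_1x)I_0(m_2x)I_0(m_3x)$, and let $f_2$ be the sum of the three products obtained from $f_1$ by changing one $I_0$ into $K_0$. Then $\HH f_1$ and $\HH f_2$ span the solutions of $L$. Their Wro\'nskian $W$ behaves as follows.

As $u\to\infty$, we have $\HH f_1\sim1/u$ and $\HH f_2\sim3\log u/(2u)$, so $W\sim3/(2u^3)$. As $u\to\sigma^2$ from above, $\HH f_1$ diverges logarithmically while $\HH f_2$ stays holomorphic. Hence $W\sim-\HH f_2(\sigma^2)\,D\HH f_1$ has a simple pole. As $u\to0$, with $m_1>m_2+m_3$, the Wro\'nskian of a suitable basis is asymptotic to
\[
\frac1u\Big[\int_0^\infty K_0(m_1x)I_0(m_2x)I_0(m_3x)\,x\dd x\Big]^2 .
\]
So $W$ has five simple poles, at $0$ and at the four thresholds, and its numerator has degree $5-3=2$. This accounts for the two apparent singularities of the operator in \cite{MSWZ}. For larger $n$, the positive integrals above become determinants, and the difficulty is to show that they do not vanish.

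\section{Vanhove equations for arbitrary masses}\label{sec:ode}

\subsection{Products of Bessel functions}

\begin{definition}
Let $\M$ be the complex span of the products $Z_1(m_1x)\cdots Z_n(m_nx)$, where each $Z_i$ is $I_0$ or $K_0$. Put $\theta:=x\,\mathrm d/\mathrm dx$. Every $f\in\M$ has an expansion $\sum_{e\ge0}x^{2e}P_e(\log x)$, with polynomials $P_e$ of degree at most $n$. We set
\[
\N f:=\sum_{e\ge0}x^{2e}P_e'(\log x).
\]
Thus $\N$ is a derivation, with $\N I_0(mx)=0$ and $\N K_0(mx)=-I_0(mx)$.
\end{definition}

\begin{lemma}[Structure of $\M$]\label{lm:M}
\begin{enumerate}
\item[(a)] We have $\dim\M=R$. If an operator in $\C(x)[\theta]$ annihilates one non-zero element of $\M$, then it annihilates $\M$.
\item[(b)] We have $\dim\N^2\M=R-b$, and $\N^n\M$ is spanned by $\prod_iI_0(m_ix)$. For pairwise distinct masses, $\dim(\ker\N\cap\N^p\M)=\binom n{\lfloor(n-p)/2\rfloor}$ for all $p\ge0$.
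\item[(c)] Every $\N$-stable subspace of $\M$ has a basis of the form
\begin{equation}\label{eq:adapted}
f_{e,j}=x^{2e}\log^jx+O(x^{2e+2}|\log x|^n)\quad(x\to0^+),\qquad e\ge0,\quad0\le j<r_e ,
\end{equation}
for certain non-negative integers $r_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the theorem of Siegel and Kolchin \cite{Kolchin}, the Bessel equations of order zero with $r$ distinct positive scales have joint differential Galois group $\mathrm{SL}_2(\C)^r$ over $\C(x)$. The space $\M$ is a non-zero quotient of the irreducible representation $\bigotimes_j\Sym^{n_j}\C^2$, so it is isomorphic to that representation. The kernel in $\M$ of any operator is a subrepresentation.

(b) The map $\N$ acts as a nilpotent element of the diagonal $\mathfrak{sl}_2$. Let $w_k$ be the coefficient of $q^k$ in $\prod_j(1+\dots+q^{n_j})$. By the representation theory of $\mathfrak{sl}_2$, the number of Jordan blocks of size greater than $p$ is $w_{\lfloor(n-p)/2\rfloor}$. This number equals $\dim(\ker\N\cap\N^p\M)$. Since $w_k=w_{n-k}$, we get $\dim\ker\N^2=w_{\lfloor n/2\rfloor}+w_{\lfloor(n-1)/2\rfloor}=b$. The assertion on $\N^n\M$ follows from the Leibniz rule.

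(c) Fix $e$, and consider the elements of the subspace that have no terms of order below $x^{2e}$. Their polynomials $P_e$ form a vector space closed under differentiation. It therefore consists of all polynomials of degree less than some $r_e$.
\end{proof}

We write $\N_u$ for the analogous derivation with respect to $\log u$, acting on expansions at $u=\infty$.

\begin{proposition}[Factorization at $u=\infty$]\label{prop:inf}
For $u>\sigma^2$, the transform $\HH$ is injective on $\C[x^2,\theta]\M$, and $\HH\N=-2\N_u\HH$. If an $\N$-stable subspace of dimension $d$ has the basis \eqref{eq:adapted}, then
\begin{equation}\label{eq:Winf}
W[\HH f_{e,j}]\sim C\,u^{-\binom d2-\sum_e(e+1)r_e}\quad(u\to\infty),\qquad C\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
The coefficient of each power of $\log x$ in $f$ is an entire function of exponential type at most $\sigma$. So we may integrate term by term, using \cite[\S13.21]{Watson}
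\[
\HH(x^{2s})=4^s\,\Gamma(s+1)^2\,u^{-s-1}
\]
and its derivatives in $s$. This gives the relation between $\N$ and $\N_u$. It also shows that $x^{2e}\log^jx$ is sent to $u^{-e-1}$ times a polynomial in $\log u$ of exact degree $j$, whence the injectivity.

After a triangular change of basis, the functions $\HH f_{e,j}$ have leading terms $u^{-e-1}\log^ju$. The Wro\'nskian of these leading terms is the power of $u$ in \eqref{eq:Winf}, times a confluent Vandermonde determinant in the distinct numbers $-e-1$. The other terms contribute a relative error $O(u^{-1}\log^{nd}u)$.
\end{proof}

\subsection{Boundary terms and the differential equation}

Let $\B$ be the span of $I_0(\sqrt u\,x)$ and $K_0(\sqrt u\,x)$. We regard $\B\otimes\M$ as a space of functions of $(u,x)$, on which $\N$ acts by the Leibniz rule. Call $F\in\B\otimes\M$ \emph{decaying} on an interval of values of $u$ if it is a linear combination of products that decay exponentially as $x\to\infty$. The next statement is the unequal-mass counterpart of \cite[Lemma 4.2]{Zhou}.

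\begin{proposition}[Vanhove equation]\label{prop:ode}
There is a monic operator $\widetilde L$ of order $R-b$, with coefficients in $\Q(m_1^2,\dots,m_n^2)(u)$, such that
\begin{equation}\label{eq:ode}
\widetilde L\int_0^\infty F(u,x)\,x\dd x=0\qquad\text{for every decaying }F\in\N(\B\otimes\M).
\end{equation}
Its solution space for $u>\sigma^2$ is $\HH(\N^2\M)$. Its solutions continue analytically along every path that avoids $0$ and the thresholds.
\end{proposition}

\begin{proof}
Put $\mathbf a:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $m_0:=\sqrt u$. For $Z=I_0$ or $K_0$, the column $\mathbf z=(Z(mx),\theta Z(mx))^{\mathrm T}$ satisfies $\theta\mathbf z=(\mathbf a+m^2x^2\mathbf a^{\mathrm T})\mathbf z$. Take tensor products of such columns for $m_0,\dots,m_n$, and symmetrize over equal internal masses. In this way each $F\in\B\otimes\M$ extends to a function $\mathbf F$ with values in $V:=\C^2\otimes\bigotimes_j\Sym^{n_j}\C^2$, such that
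\begin{equation}
\theta\mathbf F=(\mathbf A+x^2\mathbf B)\mathbf F,\qquad\mathbf A:=\sum_{i=0}^n\mathbf a_i,\quad\mathbf B:=\sum_{i=0}^nm_i^2\mathbf a_i^{\mathrm T}.
\end{equation}
Here $\mathbf a_i$ acts on the $i$th column. Grade $V$ by the number of second coordinates used, and let $\mathbf g$ be the degree operator. Then $F$ is the component of $\mathbf F$ in degree $0$. The matrix $\mathbf A$ lowers the degree by one, and $\mathbf B$ raises it by one. The even and odd parts of $V$ both have dimension $R$.

\emph{Reduction to $R$ moments.} For decaying $F$ and $k\ge1$, put $M_k:=\int_0^\infty\mathbf F\,x^{2k-1}\dd x$. Integration by parts and differentiation under the integral sign give
\begin{equation}\label{eq:rec}
(2k+\mathbf A)M_k+\mathbf BM_{k+1}=0,\qquad2uDM_k=\mathbf a_0M_k+u\,\mathbf a_0^{\mathrm T}M_{k+1}.
\end{equation}
Assign the \emph{level} $2k+j$ to the components of $M_k$ in degree $j$. Since $2k\neq0$, the first relation expresses every component of level $\ell$ through those of level $\ell+1$, with coefficients polynomial in $u$.

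For $\ell\ge n+3$, the components of level $\ell$ form a vector $Y_\ell$ in the part of $V$ that has the parity of $\ell$. Then \eqref{eq:rec} reads
\begin{equation}\label{eq:Y}
(\ell-\mathbf g)Y_\ell+(\mathbf A+\mathbf B)Y_{\ell+1}=0,\qquad2uDY_\ell=(\mathbf a_0+u\,\mathbf a_0^{\mathrm T})Y_{\ell+1}.
\end{equation}
The eigenvalues of $\mathbf A+\mathbf B$ are the numbers $\pm\sqrt u\pm m_1\pm\dots\pm m_n$. So this matrix is invertible unless $u$ is a threshold. Consequently, the first relation in \eqref{eq:rec} reduces all components of all the $M_k$ to the $R$ components of $Y_{n+3}$. Moreover, $Y_{n+3}$ solves a linear system whose finite singularities lie among $0$ and the thresholds. This gives the analytic continuation of the integrals.

\emph{Boundary relations.} As $\mathbf A$ is nilpotent, we have $\mathbf F=[1+O(x^2)]\,x^{\mathbf A}v$ near $x=0$, for a vector $v=v(u)$. The derivation $\N$ acts on $v$ as $\mathbf A$. Let $\lambda$ be a linear form on $V$ with $\lambda\mathbf A=0$. Then $\theta(\lambda\mathbf F)=x^2\lambda\mathbf B\mathbf F$, so
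\begin{equation}\label{eq:bdry}
\lambda\mathbf BM_1=-\lambda v .
\end{equation}
The right-hand side vanishes if $F\in\N(\B\otimes\M)$.

We claim that \eqref{eq:bdry} provides $b$ relations that are independent of \eqref{eq:rec}. The function $K_0(\sqrt u\,x)$ generates $\B$ under $\N$, and $\N^2\B=0$. Therefore $f\mapsto K_0(\sqrt u\,x)f$ induces an isomorphism
\begin{equation}\label{eq:coker}
\M/\N^2\M\;\cong\;(\B\otimes\M)/\N(\B\otimes\M).
\end{equation}
So the forms $\lambda$ span a space of dimension $b$. Now fix $u>\sigma^2$ and take $F=K_0(\sqrt u\,x)f$. These $F$ all satisfy \eqref{eq:rec}, while by \eqref{eq:coker} the quantities $\lambda\mathbf BM_1$ give $b$ independent linear forms in $f\in\M$. This proves the claim.

\emph{Conclusion.} Treat the components of the $M_k$ as symbols over the field $\Q(m_1^2,\dots,m_n^2)(u)$. Modulo the first relation in \eqref{eq:rec} and the relations $\lambda\mathbf BM_1=0$, they span a space of dimension at most $R-b$. The second relation in \eqref{eq:rec} expresses each derivative of $\int_0^\infty Fx\dd x$ through these symbols. Hence the derivatives of orders $0,\dots,R-b$ are linearly dependent. We obtain an operator $\widetilde L$ of order at most $R-b$ that satisfies \eqref{eq:ode}.

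By \eqref{eq:coker}, this operator annihilates $\HH(\N^2\M)$. By Lemma \ref{lm:M}(b) and Proposition \ref{prop:inf}, that space contains $R-b$ functions with non-zero Wro\'nskian. So the order is exactly $R-b$, and these functions span the solutions.
\end{proof}

\section{The Lairez--Vanhove formula}\label{sec:LV}

From now on, $n\ge3$, except in the inductive lemmas of \S\ref{sec:fac}.

\subsection{Irreducibility}

\begin{proposition}[Minimality]\label{prop:min}
If an operator $L'\in\C(u)[D]$ annihilates $\HH f_0$ for one non-zero $f_0\in\M$, then it annihilates $\HH(\N^2\M)$. Consequently, $\widetilde L$ is irreducible.
\end{proposition}

\begin{proof}
Put $\vartheta:=uD$ and $\Delta:=4DuD$. The Bessel equation and an integration by parts give
\begin{equation}\label{eq:inter}
\Delta\HH f=\HH(x^2f),\qquad\vartheta\HH f=-\HH\big((\tfrac12\theta+1)f\big),\qquad f\in\C[x^2,\theta]\M .
\end{equation}
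After clearing denominators, we may assume that $L'=\sum_{j=0}^ku^jp_j(\vartheta)$, with polynomials $p_j$. Each $\Delta^ju^j$ is a polynomial in $\vartheta$. So $\Delta^kL'$ lies in the algebra generated by $\Delta$ and $\vartheta$. By \eqref{eq:inter}, there is an operator $L^\sharp\in\C[x^2,\theta]$ with
\[
\Delta^kL'\HH f=\HH(L^\sharp f)\qquad\text{for all }f\in\M .
\]
Since $\HH$ is injective, $L^\sharp f_0=0$. By Lemma \ref{lm:M}(a), $L^\sharp$ annihilates $\M$. Thus, for every $f\in\M$,
\[
L'\HH f\in\ker\Delta^k\subset\C[u]+\C[u]\log u .
\]
The derivation $\N_u$ commutes with $L'$, and its square annihilates the space on the right. Hence $L'\HH(\N^2f)=4\N_u^2L'\HH f=0$.

Finally, a right factor of $\widetilde L$ of positive order annihilates some non-zero solution of $\widetilde L$. It therefore annihilates all of them, and has order $R-b$.
\end{proof}

\subsection{Reduction of $L$ to $\widetilde L$}

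For $u>\sigma^2$, the torus $|y_i|=1/m_i$ does not meet $X_u$. Expanding in $1/u$, we find that the integral of $\Omega_u$ over this torus is $\pm(2\pi i)^{n-1}$ times
\begin{equation}\label{eq:phi}
\varphi(u):=\sum_{k\ge0}u^{-k-1}\sum_{k_1+\dots+k_n=k}\Big(\frac{k!}{k_1!\cdots k_n!}\Big)^2\prod_im_i^{2k_i}=\HH\Big(\prod_iI_0(m_ix)\Big).
\end{equation}
So $L\varphi=0$, and also $\widetilde L\varphi=0$ by Lemma \ref{lm:M}(b). It remains to exclude periods of $\Omega_u$ that $\widetilde L$ does not annihilate. This is a standard argument in Hodge theory, which we give in full. The smooth model used in it is that of \cite{HV,BFKNS}.

Put $U_u:=\PP^{n-1}\smallsetminus X_u$. Over a Zariski open subset of the $u$-line, the groups $H^{n-1}(U_u)$ form a local system. As $U_u$ is affine, $L$ is the minimal operator of the class $[\Omega_u]$ under the Gau\ss--Manin connection. In particular, $L$ is Fuchsian. Let $\mathbb S$ be the complex local subsystem generated by $[\Omega_u]$ and its derivatives. The solutions of $L$ form the dual of $\mathbb S$.

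\begin{lemma}[Purity]\label{lm:hodge}
The system $\mathbb S$ is a complex subvariation of a polarizable rational variation of Hodge structure $\mathbb W$ of weight $n$. The Hodge types $(p,q)$ of $\mathbb W$ satisfy $1\le p,q\le n-1$, and $F^{n-1}\mathbb W$ is the line spanned by $[\Omega_u]$. Every subgroup of finite index in the monodromy group acts irreducibly on $\mathbb S$.
\end{lemma}

\begin{proof}
Suppose that $u$ is neither $0$ nor a threshold. The substitution $w_i=1/y_i$, $w_0=-\sum_{i\ge1}w_i$ identifies the part of $X_u$ in the torus with
\[
w_0+\dots+w_n=0,\qquad\frac u{w_0}+\sum_{i=1}^n\frac{m_i^2}{w_i}=0
\]
in the torus of $\PP^n$. This intersection is smooth, since a singular point would force $\pm\sqrt u\pm m_1\pm\dots\pm m_n=0$.

Take its closure in the permutohedral toric variety. On each boundary orbit, the two equations reduce to linear equations in disjoint sets of the variables $w_i^{\pm1}$. So the closure is a smooth complete intersection. The product of the two left-hand sides has a simple pole along every boundary divisor, so the canonical bundle of the closure is trivial, by adjunction. No coordinate hyperplane is a component of $X_u$. Therefore a resolution $\widetilde X_u$ of $X_u$ carries a non-zero holomorphic $(n-2)$-form $\eta$.

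We now use the mixed Hodge theory of \cite{DeligneHodge}. The hyperplane class vanishes on $U_u$, so there is an exact sequence
\[
0\to H^{n-1}(U_u)\to H^n_{X_u}(\PP^{n-1})\to H^n(\PP^{n-1}).
\]
The middle term has weights at least $n$, and its part of weight $n$ is the image of $H^{n-2}(\widetilde X_u)(-1)$. Hence $\mathbb W:=W_nH^{n-1}(U_u)$ is pure and polarizable, with the stated Hodge types.

The image of $\eta$ in the middle term is non-zero, because a non-zero holomorphic form remains non-zero in the cohomology of a dense Zariski open subset. This image has type $(n-1,1)$, so it maps to zero in $H^n(\PP^{n-1})$. Thus $F^{n-1}\mathbb W\ne0$. On the other hand, $F^{n-1}H^{n-1}(U_u)$ consists of logarithmic forms. These have at most simple poles along $X_u$, so they are multiples of $\Omega_u$, as $\deg\Phi_u=n$. Hence $F^{n-1}\mathbb W=\C[\Omega_u]$.

By \cite[Proposition 1.13]{DeligneFin}, a polarizable variation on a smooth algebraic curve is a direct sum of complex variations whose local systems are irreducible. The line $F^{n-1}\mathbb W$ lies in one summand, which is then $\mathbb S$. The same argument applies on every finite \'etale cover.
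\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(a)]
By Lemma \ref{lm:hodge} and Proposition \ref{prop:min}, both $L$ and $\widetilde L$ are irreducible. They are monic and have the common solution $\varphi\ne0$. So $L=\widetilde L$, which has order $R-b$.
\end{proof}

\section{Wro\'nskian factorizations for generic masses}\label{sec:fac}

In this section the masses are pairwise distinct, and $W$ is the Wro\'nskian of $L$, defined up to a constant factor. We find the exact order of $W$ at $\infty$, at $0$ and at $\sigma^2$, by splitting off the heaviest line.

We say that a statement holds for \emph{separated masses} if it holds when $m_n$ is arbitrary and each of $m_{n-1},\dots,m_1$, in turn, is large enough in terms of those already chosen. A prime refers to the masses $m_2,\dots,m_n$, as in $\M'$ and $\sigma'$. With $I:=I_0(m_1x)$ and $K:=K_0(m_1x)$, we have $\M=I\M'\oplus K\M'$, and
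\begin{equation}\label{eq:Np}
\N^p(Ig+Kh)=I\,(\N^pg-p\,\N^{p-1}h)+K\,\N^ph .
\end{equation}

\subsection{Reduction to Hankel determinants at infinity}

Call a $d$-dimensional space of power series in $x^2$ \emph{normal} if it has a basis with leading terms $1,x^2,\dots,x^{2d-2}$. This means that the determinant of the first $d$ Taylor coefficients is non-zero. Normality is unaffected by rescaling $x$, or by multiplying the space by a unit. Put $\U_p:=\ker\N\cap\N^p\M$.

\begin{lemma}[Normality]\label{lm:normal}
For separated masses, all the spaces $\U_p$ with $p\ge0$ are normal.
\end{lemma}

\begin{proof}
The function $\rho(x):=K_0(x)/I_0(x)+\log x=\sum_k\rho_kx^{2k}$ is even and meromorphic. Its poles are $\pm ij_l$, where $j_l$ runs over the positive zeros of $J_0$. From $(K_0/I_0)'=-1/(xI_0^2)$, its polar part at $x^2=-j_l^2$ is $-2J_1(j_l)^{-2}/(x^2+j_l^2)$. The large-argument expansions of $I_0$ and $K_0$ give $\rho(x)=O(\log|x|)$ on large circles midway between the poles. The residue theorem now yields
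\begin{equation}\label{eq:rho}
(-1)^{k-1}\rho_k=\sum_l\frac2{J_1(j_l)^2\,j_l^{2k+2}},\qquad k\ge1 .
\end{equation}
These are moments of a positive measure with infinite support. So all Hankel determinants formed from consecutive $\rho_k$ with $k\ge1$ are non-zero.

We argue by induction on $n$, starting from $\M=\C$ for $n=0$. Put $\U'_{-1}:=\U'_0$. Let $s\ge t$ be the dimensions of $\U'_{p-1}\supset\U'_{p+1}$. By \eqref{eq:Np}, the space $\U_p$ contains $I\U'_{p-1}$.

Choose a basis $h_k=x^{2k}+\cdots$ of $\U'_{p+1}$, with $0\le k<t$. Write $h_k=\N^{p+1}w_k$, and set $g_k:=\N^pw_k$. Then
\[
Ig_k+Kh_k=\N^p\big((p+1)Iw_k+K\N w_k\big)
\]
is annihilated by $\N$, so it lies in $\U_p$. By Lemma \ref{lm:M}(b), $\dim\U_p=s+t$. Hence these $t$ elements span $\U_p$ modulo $I\U'_{p-1}$.

We have $g_k=h_k\log x+\gamma_k$, where $\gamma_k$ is a power series in $x^2$. Therefore
\[
(Ig_k+Kh_k)/I=h_k\,\rho(m_1x)+\gamma_k-h_k\log m_1 .
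\]
Modulo the normal space $\U'_{p-1}$, we may drop the last term, and replace $\gamma_k$ by a series $O(x^{2s})$ independent of $m_1$. Now replace $x$ by $x/m_1$, rescale the basis elements, and let $m_1\to\infty$. Since $k<t\le s$, this basis of $\U_p/I$ converges coefficientwise to
\[
1,\;x^2,\;\dots,\;x^{2s-2},\qquad\rho(x),\;x^2\rho(x),\;\dots,\;x^{2t-2}\rho(x).
\]
The determinant of the first $s+t$ coefficients of these series is $\det(\rho_{s+a-k})_{0\le a,k<t}$. Up to sign, it is one of the Hankel determinants above. So $\U_p$ is normal for large $m_1$.
\end{proof}

\begin{proposition}[Factorization of $W(\infty)$]\label{prop:Winf}
For separated masses, $W$ has the exact order of growth $u^{-\binom{o_n}2-\sum_{l=0}^{n-2}\binom{b_l+1}2}$ as $u\to\infty$.
\end{proposition}

\begin{proof}
We show, by induction on $j$, that $\N^2\M$ has a basis \eqref{eq:adapted} indexed by
\[
0\le j\le n-2,\qquad0\le e<\dim\U_{j+2}=b_{n-2-j},
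\]
in which $f_{e,j}$ has degree $j$ in $\log x$. For such $(e,j)$, Lemma \ref{lm:normal} provides $f\in\N^2\M$ such that $\N^jf\in\U_{j+2}$ has leading term $j!\,x^{2e}$. The dimensions $\dim\U_{j+2}$ do not increase with $j$. So the elements $f_{e',j'}$ with $e'\le e$ and $j'<j$ have already been constructed. Subtracting multiples of them removes all the terms $x^{2e'}\log^{j'}x$ with $e'\le e$ and $j'<j$ from $f$. This gives $f_{e,j}$.

The number of these elements is $\sum_j\dim\U_{j+2}=\dim\N^2\M$. The proposition now follows from \eqref{eq:Winf}.
\end{proof}

\subsection{Reduction to determinants of Bessel moments at the origin}

Real continuous functions $\phi_0,\dots,\phi_{d-1}$ on $(0,\infty)$ form a \emph{Chebyshev system} if $\det(\phi_k(x_l))\ne0$ whenever the $d$ points $x_l$ are distinct. We use two classical facts \cite{Karlin}. First, functions $x^{a_e}\log^jx$, with distinct real $a_e$ and $0\le j<r_e$, form a Chebyshev system. Second, if $(\phi_k)$ and $(\psi_j)$ are Chebyshev systems and $w>0$, then $\det\big(\int_0^\infty\phi_k\psi_jw\dd x\big)\ne0$, provided that the integrals converge absolutely. The latter follows from Andr\'eief's identity, which writes the determinant as the integral of a function of constant sign.

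\begin{lemma}[A heavy line]\label{lm:heavy}
Let $\mathscr C\subset\M'$ be $\N$-stable, of dimension $d$. Suppose that $\tau/m_1\to1$ as $m_1\to\infty$. Then $\mathscr C$ has a basis $(h_{e,j})$, depending on $m_1$, such that
\begin{equation}\label{eq:heavy}
\lim_{m_1\to\infty}\int_0^\infty\phi(\tau x)\,K\,h_{e,j}\dd x=\int_0^\infty\phi(x)K_0(x)\,x^{2e}\log^jx\dd x
\end{equation}
for every continuous $\phi$ bounded by a power of $1+x$. If $\phi$ runs over a Chebyshev system of $d$ such functions, then the determinant of these limits is non-zero.
\end{lemma}

\begin{proof}
Take the basis \eqref{eq:adapted}, and put $h_{e,j}:=m_1^{2e+1}\exp(\N\log m_1)f_{e,j}$. If $f_{e,j}=\sum_{e'\ge e}x^{2e'}P_{e'}(\log x)$, then
\[
m_1^{-1}h_{e,j}(x/m_1)=\sum_{e'\ge e}m_1^{2e-2e'}x^{2e'}P_{e'}(\log x).
\]
This tends to $x^{2e}\log^jx$, and is $O\big((1+|\log x|)^n\exp(x/2)\big)$ uniformly for large $m_1$. So \eqref{eq:heavy} follows by dominated convergence. The last assertion follows from the two facts above.
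\end{proof}

\begin{proposition}[Factorization of $W(0^+)$]\label{prop:W0}
For separated masses, $W$ has exact order $-o_{n-1}(o_n-o_{n-1})$ at $u=0$.
\end{proposition}

\begin{proof}
We exchange the roles of $\sqrt u$ and $m_1$. Let $0<\sqrt u<m_1-\sigma'$, and put $\mathscr E:=\N^2(\B\otimes\M')$, a space of dimension $o_n$. For $G\in\B\otimes\M'$ we have $K\N^2G=\N(K\N G+IG)$. So, by Proposition \ref{prop:ode}, the integrals $\int_0^\infty KE\,x\dd x$ with $E\in\mathscr E$ are solutions of $L$.

The coefficients of $K_0(\sqrt u\,x)$ in the elements of $\mathscr E$ fill the space $\N^2\M'$, of dimension $o_{n-1}$. The elements in which this coefficient vanishes form a space $I_0(\sqrt u\,x)\mathscr A$. Here $\mathscr A\supset\N^2\M'$ is $\N$-stable, of dimension $o_n-o_{n-1}$. Put
\[
A_g(u):=\int_0^\infty I_0(\sqrt u\,x)\,Kg\,x\dd x=\sum_{k\ge0}\frac{u^k}{4^kk!^2}\int_0^\infty Kg\,x^{2k+1}\dd x .
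\]
Our solutions are then the $A_g$ with $g\in\mathscr A$, together with functions $-\frac12A_h\log u+(\text{holomorphic})$, where $h$ runs over a basis of $\N^2\M'$.

Consider the two determinants of Bessel moments
\[
\det\Big(\int_0^\infty Kg_j\,x^{2k+1}\dd x\Big)_{0\le j,k<o_n-o_{n-1}},\qquad\det\Big(\int_0^\infty Kh_j\,x^{2k+1}\dd x\Big)_{0\le j,k<o_{n-1}},
\]
taken over bases of $\mathscr A$ and $\N^2\M'$. Both are non-zero for large $m_1$, by Lemma \ref{lm:heavy}. Hence there are solutions with leading terms $u^e$ for $e<o_n-o_{n-1}$, and $u^e\log u$ for $e<o_{n-1}$. For the latter, we remove lower terms without logarithms by subtracting holomorphic solutions.

These $o_n$ solutions form a basis. As in Proposition \ref{prop:inf}, their Wro\'nskian has exact order
\[
\binom{o_n-o_{n-1}}2+\binom{o_{n-1}}2-\binom{o_n}2=-o_{n-1}(o_n-o_{n-1}).\qedhere
\]
\end{proof}

\subsection{Reduction from $n$ lines to $n-1$ lines at the threshold}

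Call $f\in\M$ \emph{subdominant} if the coefficient of $\prod_iI_0(m_ix)$ in $f$ vanishes. Such an $f$ is $O(e^{(\sigma-\delta)x})$ as $x\to\infty$, for some $\delta>0$. So $\HH f$ is holomorphic at $\sigma^2$.

Call a sequence $(\phi_k)_{k\ge0}$ \emph{admissible of exponent $\alpha$} if each of its initial segments is a Chebyshev system, and
\[
\phi_k(x)\sim C_kx^{k+\alpha}e^{-x}\quad(x\to\infty),\qquad|\phi_k(x)|\le C_k'(1+x)^kx^\alpha e^{-x}\quad(x>0),
\]
with positive constants $C_k,C_k'$. One example is $x^{k+\alpha}e^{-x}$. Another, with $\alpha=\frac12$, is
\[
x^{k+1}K_k(x)=2^{k-1}x\int_0^\infty t^{k-1}e^{-t}e^{-x^2/(4t)}\dd t .
\]
Its Chebyshev property follows from Andr\'eief's identity, since for distinct $x_l>0$ the functions $t\mapsto e^{-x_l^2/(4t)}$ form a Chebyshev system.

\begin{lemma}[Threshold determinants]\label{lm:thr}
Let $n\ge1$, and suppose that $p=0$ or $1\le p\le n-2$. Let $(\phi_k)$ be admissible of exponent $\alpha\ge\frac12$. Let $f_0,\dots,f_{d-1}$ be a basis for the subdominant elements of $\N^p\M$. Then, for separated masses,
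\[
\det\Big(\int_0^\infty\phi_k(\sigma x)f_j(x)\dd x\Big)_{0\le j,k<d}\ne0 .
\]
\end{lemma}

\begin{proof}
For $n=1$ the only function is $K_0(m_1x)$, and $\phi_0$ has no zeros. Now let $n\ge2$, and put $p':=\max(p-1,0)$.

By \eqref{eq:Np}, the coefficients of $I$ in the elements of $\N^p\M$ fill $\N^{p'}\M'$. The elements in which this coefficient vanishes form a space $K\mathscr C$, where $\mathscr C=\N^{p+1}\M'$ if $p\ge1$, and $\mathscr C=\M'$ if $p=0$. In either case $s:=\dim\mathscr C\ge1$.

We may therefore choose a basis of two kinds. The first $s$ elements are $Kh$, where $h$ runs over the basis of $\mathscr C$ in Lemma \ref{lm:heavy}, with $\tau=\sigma$. The others are $Ig_j+K\widetilde h_j$, where the $g_j$ form a basis for the subdominant elements of $\N^{p'}\M'$. Both $g_j$ and $\widetilde h_j$ can be taken independent of $m_1$.

Let $m_1\to\infty$. The columns of the first kind converge, and their minor in the rows $0\le k<s$ has a non-zero limit. For the columns of the second kind, we use $I_0(y)\sim e^y/\sqrt{2\pi y}$ and $I_0(y)=O(e^y/\sqrt y)$. Dominated convergence gives
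\[
\lim_{m_1\to\infty}m_1^{\frac12-k-\alpha}\int_0^\infty\phi_k(\sigma x)\,(Ig_j+K\widetilde h_j)\dd x=\frac{C_k}{\sqrt{2\pi}}\int_0^\infty x^{k+\alpha-\frac12}e^{-\sigma'x}g_j\dd x .
\]
The term with $K$ does not contribute, since its integral is $O(m_1^{-1}\log^nm_1)$ and $\alpha\ge\frac12$.

Expand the determinant along the columns of the second kind. The highest power of $m_1$ occurs only when these columns occupy the last $d-s$ rows. Its coefficient is the product of the non-zero minor above, a non-zero constant, and
\[
\det\Big(\int_0^\infty x^{k+\alpha'}e^{-\sigma'x}g_j\dd x\Big)_{0\le j,k<d-s},\qquad\alpha':=\alpha-\tfrac12+s\ge\tfrac12 .
\]
Up to a non-zero factor, this is the determinant of the lemma for $n-1$ masses, with $p'$ in place of $p$. It is non-zero by induction.
\end{proof}

We shall also need the singularity of the period $\varphi$ in \eqref{eq:phi}. We have
\begin{equation}\label{eq:Dk}
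D^k\HH f(u)=(-2\sqrt u)^{-k}\int_0^\infty x^{k+1}K_k(\sqrt u\,x)f(x)\dd x .
\end{equation}
For $f=\prod_iI_0(m_ix)$, the integrand is asymptotic to a positive multiple of $x^{k-(n-1)/2}e^{-(\sqrt u-\sigma)x}$. So, for arbitrary positive masses, as $u\to\sigma^2$ from above,
\begin{equation}\label{eq:sing}
|D^k\varphi(u)|\asymp\begin{cases}1,&k<\frac{n-3}2,\\[2pt]|\log(u-\sigma^2)|,&k=\frac{n-3}2,\\[2pt](u-\sigma^2)^{\frac{n-3}2-k},&k>\frac{n-3}2.\end{cases}
\end{equation}

\begin{proposition}[Factorization of $W$ at $\sigma^2$]\label{prop:Wthr}
For separated masses, $W$ has exact order $\frac{n-1}2-o_n$ at $u=\sigma^2$.
\end{proposition}

\begin{proof}
A basis of solutions consists of $\varphi$ and the $\HH f_j$, where $f_0,\dots,f_{o_n-2}$ span the subdominant elements of $\N^2\M$. The Wro\'nskian of the $\HH f_j$ is non-zero at $\sigma^2$. For $n\ge4$ this follows from \eqref{eq:Dk} and Lemma \ref{lm:thr}, with $p=2$ and $\phi_k=x^{k+1}K_k(x)$. For $n=3$ the only $f_j$ is the positive function called $f_2$ in \S\ref{sec:two}.

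Expand $W$ along the column of $\varphi$. Since $o_n-1>\frac{n-3}2$, the estimate \eqref{eq:sing} shows that
\[
W\sim\pm W[\HH f_0,\dots,\HH f_{o_n-2}](\sigma^2)\cdot D^{o_n-1}\varphi(u),
\]
which has the stated order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Choose separated masses that are algebraically independent over $\Q$. By Proposition \ref{prop:ode}, the coefficients of $L$ lie in $\Q(u,m_1^2,\dots,m_n^2)$. The identity $L\varphi=0$ survives specialization of the masses, outside the zero set of a non-zero polynomial. By Theorem \ref{thm:order}(a), the specialized operator is the Picard--Fuchs operator there.

By Abel's formula, $-DW/W$ is the coefficient of $D^{o_n-1}$ in $L$. Its residues at $\infty$, $0$ and $\sigma^2$ are rational functions of $m_1,\dots,m_n$. Propositions \ref{prop:Winf}, \ref{prop:W0} and \ref{prop:Wthr} evaluate them at an algebraically independent point, so they are constant. The operator depends only on the $m_i^2$. Changing signs of masses thus shows that all $2^{n-1}$ thresholds have the same residue.

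At all other finite points $W$ is holomorphic, by Proposition \ref{prop:ode}. Hence the function $P$ defined by \eqref{eq:W} is entire, and is non-zero at $0$ and at the thresholds. By Proposition \ref{prop:Winf}, it is a polynomial of degree \eqref{eq:dn}.
\end{proof}

\section{Differential Galois groups}\label{sec:galois}

We return to arbitrary positive masses. Since $L$ is Fuchsian, its differential Galois group $G$ is the Zariski closure of its monodromy group. A \emph{pseudo-reflection} is an invertible linear map $T$ such that $T-1$ has rank one. We use the following theorem of Kazhdan--Margulis, Gabber and Beukers--Heckman \cite[Theorem 1.4]{Katz}: a semisimple Lie subalgebra of $\operatorname{End}(V)$ that acts irreducibly on $V$, and is normalized by a pseudo-reflection, is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.

\begin{lemma}[Invariant form]\label{lm:form}
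The group $G$ preserves a non-degenerate $(-1)^n$-symmetric bilinear form.
\end{lemma}

\begin{proof}
Let $\mathbf N$ be the logarithm of the unipotent part of the monodromy of $\mathbb W$ at $u=\infty$. By Schmid's theorem \cite{Schmid}, it has type $(-1,-1)$ on the limit mixed Hodge structure. In view of the Hodge types in Lemma \ref{lm:hodge}, the map $\mathbf N^{n-2}$ has rank at most $\dim F^{n-1}\mathbb W=1$.

On the other hand, $\N^{n-2}$ is non-zero on $\N^2\M$, by Lemma \ref{lm:M}(b). By Proposition \ref{prop:inf}, $\mathbf N^{n-2}$ is then non-zero on $\mathbb S$. So $\mathbb S$ contains the rational line $\mathbf N^{n-2}\mathbb W$. Being irreducible, $\mathbb S$ is spanned by the monodromy orbit of this line. It is therefore a rational subvariation of $\mathbb W$, and a polarization of $\mathbb W$ restricts to the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(b)]
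The solutions $\HH f$ with subdominant $f\in\N^2\M$ form a hyperplane, and they are holomorphic at $\sigma^2$. By \eqref{eq:sing}, some derivative of $\varphi$ grows there like a logarithm or like a half-odd power. So $\varphi$ is not meromorphic at this regular singular point, and the local monodromy $T$ is a pseudo-reflection.

By Lemma \ref{lm:hodge}, the identity component $G^\circ$ acts irreducibly. It is therefore reductive, with a centre consisting of scalars. By Lemma \ref{lm:form} these scalars are $\pm1$, so $G^\circ$ is semisimple. Its Lie algebra is normalized by $T$, and the theorem quoted above applies.

An irreducible representation has at most one invariant bilinear form, up to scalars. Hence $G^\circ=\mathrm{Sp}_{R-b}$ for odd $n$, and $G^\circ=\mathrm{SO}_{R-b}$ for even $n$. In the first case $G=G^\circ$, because $G$ preserves the form. In the second case $T$ is an orthogonal pseudo-reflection, so $\det T=-1$ and $G=\mathrm O_{R-b}$.
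\end{proof}

\begin{remark}
The order $R-b$ is also optimal for the Feynman integral itself. For $F=I_0(\sqrt u\,x)\prod_iK_0(m_ix)$, the boundary terms in \eqref{eq:bdry} do not depend on $u$. So $LS$ is a rational function. The estimates \eqref{eq:sing} hold for $S$ as $u\to\sigma^2$ from below, so the variation of $S$ around $\sigma^2$ is a non-zero solution of $L$. Any operator that maps $S$ to a rational function annihilates this solution, and is therefore a left multiple of $L$.
\end{remark}

\end{document}
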